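\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[matrix,arrow]{xy}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{construction}[equation]{Construction}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}

\title[Bocksteins and Hopf algebra structures]{Bocksteins and Hopf algebra structures\\ on group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic $p$, the group algebra of an elementary abelian $p$-group has both a group coproduct and a Lie coproduct. Carlson and Iyengar proved that the two resulting actions of the cohomology ring on the cohomology of a module agree on the polynomial subring generated by the Bocksteins. We give a direct proof, by writing down an isomorphism between two exact sequences with four terms.
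\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p>0$ and $E=\langle g_1,\dots,g_r\rangle$ an elementary abelian group of order $p^r$. In terms of the elements $x_i=g_i-1$, its group algebra is
\[
A=k[x_1,\dots,x_r]/(x_1^p,\dots,x_r^p)\,.
\]
One can make $A$ a Hopf algebra by declaring the $g_i$ to be grouplike, or by declaring the $x_i$ to be primitive. The coproducts are, respectively,
\begin{equation}
\label{eq:coproducts}
\Delta_{\Gr}(x_i)=x_i\otimes g_i+1\otimes x_i
\quad\text{and}\quad
\Delta_{\Lie}(x_i)=x_i\otimes 1+1\otimes x_i\,,
\end{equation}
and in both cases the counit $\varepsilon\colon A\to k$ sends each $x_i$ to zero.

Passing from one structure to the other is a step in the work of Avrunin and Scott~\cite{AS} on rank varieties. It can change the tensor product of two modules; see Bloom~\cite{Bl} for a recent study of this phenomenon. It can also change the homomorphism $\Ext^*_A(k,k)\to\Ext^*_A(M,M)$ obtained by tensoring with a module $M$. Carlson and Iyengar~\cite[Theorem~4.4]{CI} proved that it does not change the restriction of this homomorphism to the polynomial subring $S$ generated by the Bocksteins of the standard classes of degree one. The purpose of this note is to give a short proof of their theorem.

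The argument in \cite{CI}, which is the only earlier one known to us, has three stages. Following Pevtsova and Witherspoon~\cite{PW}, the homomorphism is factored through the Hochschild cohomology of $A$. The map to Hochschild cohomology is then computed for each coproduct when $r=1$, by comparing projective resolutions of bimodules. Finally, the comparison maps are tensored together to treat arbitrary $r$.

Here we work with $M$ itself. Each generator of $S$ is the class of a classical extension with four terms. Tensoring it with $M$ in the two ways gives two extensions whose middle terms consist of truncated polynomials in a variable $t$ with coefficients in $M$. The substitution $t\mapsto g_it$ yields an isomorphism between them, and this is the identity at both ends because $g_i^p=1$. The same unit, with the same property, appears as $1+z$ in the proof of \cite[Theorem~4.1]{CI}, and the substitution may be regarded as a counterpart of the rescaling made there. What we gain is that Hochschild cohomology, bimodules, the antipode and the reduction to rank one are no longer needed. No result of \cite{CI} or \cite{PW} is used.

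Section~\ref{sec:prelim} recalls the definitions, and Section~\ref{sec:main} contains the proof. The application to the modules $L_\zeta$ is in Section~\ref{sec:lzeta}.

\section{Cohomology classes as extensions}
\label{sec:prelim}

In this section we fix notation; everything in it is standard. Tensor products are over $k$. We use Yoneda's description of $\Ext$ by exact sequences, as in \cite[Chapter~III]{Ma}. In particular, two extensions have the same class if there is a chain map between them that is the identity on both end terms.

\begin{construction}
Let $M$ be an $A$-module and $\Delta$ one of the coproducts in \eqref{eq:coproducts}. For an $A$-module $X$, let $A$ act on $X\otimes M$ through $\Delta$. The functor $-\otimes M$ is exact and $k$-linear, and $k\otimes M=M$. Applying it to extensions therefore defines a homomorphism of graded $k$-algebras
\[
\Theta^M_\Delta\colon \Ext^*_A(k,k)\lra\Ext^*_A(M,M)\,.
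\]
We abbreviate the two homomorphisms to $\Theta^M_{\Gr}$ and $\Theta^M_{\Lie}$.
\end{construction}

\begin{construction}
Set $A_i=k[x_i]/(x_i^p)$, viewed as an $A$-module on which $x_j$ acts as zero for $j\ne i$. Let $\zeta_i\in\Ext^2_A(k,k)$ be the class of the exact sequence
\begin{equation}
\label{eq:Ei}
\CE_i\colon\quad 0\lra k\xra{\ 1\mapsto x_i^{p-1}\ }A_i\xra{\ x_i\ }A_i\xra{\ \varepsilon\ }k\lra 0\,,
\end{equation}
and let $S=k[\zeta_1,\dots,\zeta_r]$ be the subalgebra that these classes generate.

These are the Bocksteins $\zeta_i$ of \cite[Section~3]{CI}. Indeed, let $P^{(i)}$ be the periodic resolution of $k$ over $A_i$, with differentials $x_i,x_i^{p-1},x_i,\dots$, and let $P=P^{(1)}\otimes\dots\otimes P^{(r)}$. Augmenting all factors but the $i$th gives a chain map $P\to P^{(i)}$, and $P^{(i)}$ maps to $\CE_i$ by the identity in degrees $0$ and $1$ and by $\varepsilon$ in degree $2$. So the class of $\CE_i$ is represented by the cocycle $P_2\to k$ that is $\varepsilon$ on the summand involving $P^{(i)}_2$ and zero on the others. This is the cocycle used in \cite{CI}. When $p=2$ the sequence $\CE_i$ is the splice of $0\to k\to A_i\to k\to 0$ with itself, so $\zeta_i$ is the square of the $i$th generator of degree one, again as in \cite{CI}.
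\end{construction}

\section{Comparing the two coalgebra structures}
\label{sec:main}

The result below is \cite[Theorem~4.4]{CI}. The module $M$ need not be finitely generated.

\begin{thm}
\label{thm:main}
For every $A$-module $M$, the homomorphisms
\[
\Theta^M_{\Gr},\,\Theta^M_{\Lie}\colon\Ext^*_A(k,k)\lra\Ext^*_A(M,M)
\]
agree on the subalgebra $S$.
\end{thm}

\begin{proof}
Both are maps of $k$-algebras, so it suffices to show that they agree on each $\zeta_i$. Fix $i$ and set $g=g_i$. Writing $t^nm$ for $x_i^n\otimes m$, identify $A_i\otimes M$ with the space
\[
V=M\oplus tM\oplus\dots\oplus t^{p-1}M\,,\qquad t^p=0\,.
\]
For $a\in A$, write $a$ also for the operator $t^nm\mapsto t^n(am)$ on $V$. These operators commute with each other and with multiplication by $t$. By \eqref{eq:coproducts}, in the two $A$-module structures on $V$ the element $x_i$ acts as
\[
x_i+t\quad\text{on $V_{\Lie}$}\qquad\text{and as}\qquad x_i+gt\quad\text{on $V_{\Gr}$}\,,
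\]
while for $j\ne i$ the element $x_j$ acts as the operator $x_j$ on both.

Define $f\colon V_{\Lie}\to V_{\Gr}$ by substituting $gt$ for $t$:
\[
f(t^nm)=t^ng^nm\,.
\]
Then $f$ commutes with the operators $a\in A$, and $f\circ t=gt\circ f$. Hence $f$ is $A$-linear, and so is $gf$. Consider the diagram
\begin{equation}
\label{eq:diagram}
\begin{gathered}
\xymatrix@C=2.4pc{
0\ar[r] & M\ar[r]^-{t^{p-1}}\ar@{=}[d] & V_{\Lie}\ar[r]^-{t}\ar[d]^{gf}
 & V_{\Lie}\ar[r]^-{t\mapsto 0}\ar[d]^{f} & M\ar[r]\ar@{=}[d] & 0\\
0\ar[r] & M\ar[r]^-{t^{p-1}} & V_{\Gr}\ar[r]^-{t}
 & V_{\Gr}\ar[r]^-{t\mapsto 0} & M\ar[r] & 0
}
\end{gathered}
\end{equation}
whose rows are $\CE_i\otimes M$ for the two coproducts. The right square commutes because $f$ fixes constant terms, and the middle one because $f\circ t=t\circ gf$. The left square commutes because $g^p=1$:
\[
gf(t^{p-1}m)=t^{p-1}g^pm=t^{p-1}m\,.
\]
Thus the rows have the same class, that is, $\Theta^M_{\Lie}(\zeta_i)=\Theta^M_{\Gr}(\zeta_i)$.
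\end{proof}

\begin{rem}
The map $f$ also measures the discrepancy in degree one. Let $\eta_i$ be the class of $0\to k\to k[x_i]/(x_i^2)\to k\to 0$, where the first map sends $1$ to $x_i$. Tensoring with $M$ gives an extension with middle term $V/t^2V$. On it, $f$ induces the identity on the quotient $M$ and multiplication by $g_i$ on the submodule $M$. Hence
\[
\Theta^M_{\Gr}(\eta_i)=g_i\,\Theta^M_{\Lie}(\eta_i)\,,
\]
in accordance with \cite[Theorems~4.1 and~4.3]{CI}.
\end{rem}

\section{Tensor products with the modules $L_\zeta$}
\label{sec:lzeta}

For completeness we deduce \cite[Theorem~5.1]{CI}. In this section modules are finitely generated. A nonzero class $\zeta\in\Ext^d_A(k,k)$, with $d>0$, is represented by a surjection $\zeta\colon\Omega^d(k)\to k$ from the $d$th syzygy in a minimal resolution, and $L_\zeta$ denotes its kernel.

\begin{cor}
Let $\zeta\in S$ be nonzero and homogeneous of degree $d>0$. For every $A$-module $M$, the two coproducts give isomorphic $A$-module structures on $L_\zeta\otimes M$.
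\end{cor}

\begin{proof}
Let $\Delta$ be either coproduct. Tensoring the minimal resolution of $k$ with $M$ gives a projective resolution of $M$. Its $d$th syzygy is $\Omega^d(k)\otimes M$, and the surjection in the exact sequence
\[
0\lra L_\zeta\otimes M\lra\Omega^d(k)\otimes M\xra{\ \zeta\otimes 1\ }M\lra 0
\]
represents $\Theta^M_\Delta(\zeta)$. In the stable module category, which is triangulated \cite[Chapter~I]{Ha}, there is thus an exact triangle
\[
L_\zeta\otimes M\lra\Omega^d(M)\xra{\ \Theta^M_\Delta(\zeta)\ }M\lra\,.
\]
By Theorem~\ref{thm:main} the second map is the same for both coproducts, so the two modules $L_\zeta\otimes M$ are stably isomorphic. As $A$ is local, the Krull--Schmidt theorem shows that they differ only in the number of their free summands. They have the same dimension, so they are isomorphic.
\end{proof}

\end{document}
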